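\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Close}{\textup{\textsc{Close}}}
\newcommand{\Search}{\textup{\textsc{Search}}}

\title{On Approximating the Minimum Consistent Subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $S$ of a set $P$ of $n$ colored points is {\em consistent} if the nearest neighbor rule, with $S$ as its reference set, gives every point of $P$ its own color. Let $k$ be the minimum size of a consistent subset. In the plane such a subset can be found in $n^{O(\sqrt{k})}$ time, and this exponent is optimal under the Exponential Time Hypothesis (ETH). We prove the following results.
\begin{enumerate}
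\item In the plane, a consistent subset of size $k^{O(\log k)}$ can be found deterministically in $n^{O(\log n)}$ time. The size bound does not depend on $n$, on the number of colors, or on the margin between the colors. For this running time, earlier results guarantee only size $2^{O(\sqrt{k})}$.
\item In the plane, for every $\varepsilon\in(0,1)$, a consistent subset of size $k^{O(1/\varepsilon)}$ can be found in $n^{O(k^{\varepsilon}\log n)}$ time.
\item In $\RR^3$, under ETH, a minimum consistent subset cannot be found in $f(k)\,n^{o(k)}$ time or in $2^{o(n)}$ time, even for two colors. Thus exhaustive search is optimal, up to a constant factor in the exponent, in every dimension $d\geqslant 3$. The previous lower bound had exponent $k^{1-1/d}$.
\end{enumerate}
The algorithms rest on a new separator theorem, in which a few added points separate the Voronoi diagrams of all small subsets of $P$ at once.
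\end{abstract}

\section{Introduction}

The nearest neighbor rule classifies a query by the color of the closest stored point. In 1968, Hart~\cite{Hart} proposed to store only a part of the training set, chosen so that the whole training set is still classified correctly. Formally, let $P$ be a set of $n$ colored points. A nonempty set $S\subseteq P$ is a {\em consistent subset} if every point of $P$ has the same color as its nearest point in $S$. Finding a smallest such set is called the {\em consistent subset problem}, or nearest neighbor condensation. In this introduction $k$ denotes the size of an optimal solution.

The exact complexity of the planar problem is well understood. It is NP-hard for three colors (Wilfong~\cite{Wilfong}) and for two colors (Khodamoradi et al.~\cite{Khodamoradi}). Biniaz, Cabello, Carmi, De Carufel, Maheshwari, Mehrabi and Smid~\cite{Biniaz} solved it in $n^{O(\sqrt k)}$ time, using the Voronoi separators of Marx and Pilipczuk~\cite{MarxPilipczuk}. Chitnis~\cite{Chitnis} proved that, under ETH, the problem in $\RR^d$ cannot be solved in $f(k)\,n^{o(k^{1-1/d})}$ time. This matches the planar algorithm, but for $d\geqslant 3$ it leaves a gap to the trivial bound $n^{O(k)}$. For graph metrics see the recent work of Ganian et al.~\cite{Ganian}.

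For Hart's purpose a small consistent subset is enough, and it need not be the smallest. Here much less is known. Gottlieb, Kontorovich and Nisnevitch~\cite{Gottlieb} gave an algorithm for doubling metrics whose guarantee depends on the ratio between the diameter of $P$ and the smallest distance between two colors. Flores-Velazco and Mount~\cite{FloresMount} bounded the output of several heuristics in terms of the number of points that define the decision boundary of $P$. Neither quantity is bounded by a function of $k$. For example, take red points $(i,0)$ and blue points $(i,\frac12)$ for $i=1,\dots,n/2$; then both quantities are $\Omega(n)$, while $k=2$. To our knowledge, the only guarantee in terms of $k$ comes from running the exact algorithm for a while and returning $P$ if it does not finish. In $n^{O(\log n)}$ time this gives size $2^{O(\sqrt k)}$ and approximation ratio $O(n/\log^2 n)$.

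The difficulty is that a superset of a consistent subset need not be consistent. A newly added point may capture points of other colors, the repair needs more new points, and the cascade may run through all of $P$. In logical terms we are minimizing the number of true variables in a dual Horn formula, a problem that is hard to approximate in general~\cite{Khanna}. The usual step of planar approximation algorithms, which is to add a separator to the solution and recurse, is therefore not available as it stands.

Our main result is that in the plane the cascade can be controlled. For every integer $t$ with $2\leqslant t\leqslant n$, we find a consistent subset of size
\[
k^{O(1+\log k/\log t)}\qquad\text{in time}\qquad n^{O(t\log n/\log t)}
\]
(Section~\ref{plane-section}). For $t=2$ this replaces the bound $2^{O(\sqrt k)}$ by $2^{O(\log^2 k)}$. For $t=k^\varepsilon$ the size is polynomial in $k$. We do not obtain a polynomial running time, and we do not obtain size $k^{O(1)}$ in quasi-polynomial time; we leave both as open problems. Our second result closes the gap for exact algorithms: under ETH, the planar algorithm of~\cite{Biniaz} has no subexponential analogue in $\RR^3$ (Section~\ref{space-section}).

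The main tool is a separator theorem (Section~\ref{separator-section}). The separators in \cite{Bhattiprolu,MarxPilipczuk} split one Voronoi diagram, which has to be known or guessed. Ours is computed without knowing the solution, and it serves all small solutions simultaneously. Its statement resembles a property of nowhere dense graphs, in which deleting a few vertices makes all balls of bounded radius light~\cite{Nesetril}. Our graph, however, is initially complete. The proof counts crossings between random paths, as in Matou\v{s}ek's separator theorem for string graphs~\cite{MatousekString}. The algorithm also uses the reweighting technique of Clarkson~\cite{Clarkson} and of Br\"onnimann and Goodrich~\cite{Bronnimann}. The lower bound follows an idea that Cohen-Addad et al.~\cite{CohenAddad} used for clustering, namely to encode a dense graph in a Voronoi diagram of quadratic complexity. We take the classical example of points on two skew lines.

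\section{An Approximation Algorithm in the Plane}
\label{plane-section}

Let $P$ be a set of $n\geqslant 2$ distinct colored points in the plane. The plan is to put a small separator $Z$ into the solution on trial. If $Z$ breaks an optimal solution into small pieces, then we can recursively repair the damage done by the points of $Z$. A point of $Z$ for which the repair fails is not in the optimal solution, so we discard it and choose a new separator. If a large piece remains, then we guess where it is and direct the later separators towards it. We will see that this happens only a few times.

\subsection{Closed Sets}

For every $p\in P$, let $<_p$ be a linear order of $P$ by increasing distance from $p$. We make no general position assumption. If consistency requires {\em all} nearest points of $p$ in $S$ to have the color of $p$, then among equidistant points we put those of other colors first. If it requires only {\em some} nearest point to have this color, then we put them last. Under either convention, a nonempty set $S$ is consistent if and only if, for every $p\in P$, the first point of $S$ in $<_p$ has the color of $p$.

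A set $A\subseteq P$ {\em guards} a point $y\in P$ if, for every $p\in P$ whose color differs from that of $y$, there is a point $a\in A$ with $a<_p y$. For $X,Y\subseteq P$, we say that $Y$ is {\em closed over $X$} if $X\cup Y$ guards every point of $Y\setminus X$. One should think of $X$ as the points that are already chosen, and that will be guarded at an outer level of the recursion. A nonempty set is consistent if and only if it is closed over $\emptyset$. A set that is closed over $X$ is closed over every superset of $X$.

A point $q\in P\setminus X$ {\em reaches} a point $p\in P$ over $X$ if $q<_p x$ for all $x\in X$. Up to ties, this says that $p$ lies in the cell of $q$ in the Voronoi diagram of $X\cup\{q\}$. Let $G(X)$ be the graph on $P\setminus X$ in which two points are adjacent if they reach a common point over $X$. For $U\subseteq P\setminus X$, we write $G(X)[U]$ for the subgraph induced by $U$.

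\begin{lemma}
\label{component-lemma}
If $C$ is closed over $X$, then the vertex set $K$ of any connected component of $G(X)[C\setminus X]$ is closed over $X$.
\end{lemma}
\begin{proof}
Let $y\in K$, and let $p$ be a point of another color. If $y$ does not reach $p$, then a point of $X$ precedes $y$ in $<_p$. Suppose that $y$ reaches $p$. Since $C$ is closed over $X$, some $a\in X\cup C$ satisfies $a<_p y$. Then $a$ precedes all of $X$, so $a\in C\setminus X$ and $a$ reaches $p$. Hence $a$ is adjacent to $y$, and $a\in K$.
\end{proof}

Let $U\subseteq P\setminus X$ and $Z\subseteq U$. The {\em $r$-ball} of a point $q\in U\setminus Z$ is the set of vertices within graph distance $r$ of $q$ in $G(X\cup Z)[U\setminus Z]$. Enlarging $Z$ can only shrink the balls. Theorem~\ref{separator-thr}, proved in Section~\ref{separator-section}, gives the following. For any positive weights $w$ on $P$, we can compute in polynomial time a set $Z\subseteq U$ of size $O(r^2\delta^{-2}\log n)$ for which every $r$-ball has weight at most $\delta\, w(P)$.

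\subsection{The Recursive Procedure}

We are given integers $k\leqslant n$ and $t$ with $2\leqslant t\leqslant n$. We must find a small consistent subset whenever there is one of size at most $k$. Logarithms are to base $2$. If $k\leqslant 8t\log n/\log t$, then we try all subsets of size at most $k$, which takes $n^{O(t\log n/\log t)}$ time. From now on assume that $k$ is larger. In particular,
\begin{equation}
\label{k-large}
k\geqslant 8,\qquad k\geqslant t,\qquad k\geqslant 1+\ln n .
\end{equation}
Set $h=\lfloor 2t\log n/\log k\rfloor$. The values $k$, $t$ and $h$ stay fixed during the recursion.

The procedure $\Close(X,f,j)$ takes a set $X\subseteq P$, a point $f\in P\setminus X$ and an integer $j$ with $0\leqslant j\leqslant k$. It either fails, or returns a set that contains $f$ and is closed over $X$. It is required to succeed whenever such a set of size at most $j$ exists.

If $j=0$, then $\Close(X,f,j)$ fails. Otherwise it returns the result of $\Search(P\setminus X,w,h)$, where $w$ gives weight $1$ to every point of $P$. In a call $\Search(U,w,i)$, the set $U$ consists of the remaining candidates, and $i$ is the number of remaining guesses. The call proceeds as follows.

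\begin{enumerate}
\item If $f\notin U$, then fail. Otherwise apply Theorem~\ref{separator-thr} to $X$, $U$ and $w$, with $r=k$ and $\delta=1/k^2$. Let $Z$ be the resulting set together with $f$. By~\eqref{k-large}, $|Z|=O(k^7)$.

\item For every $q\in U\setminus Z$, call $\Close(X\cup Z,q,\lfloor j/t\rfloor)$. Let $F$ be the set of points $q$ for which this call succeeds, and let $Y_q$ be the set it returns.

\item For every $z\in Z$, look for a set $A_z\subseteq F$ such that $X\cup Z\cup A_z$ guards $z$. This is a set cover problem. Its elements are the points $p$, of a color different from that of $z$, for which no point of $X\cup Z$ precedes $z$ in $<_p$. A point $q\in F$ covers $p$ if $q<_p z$. Run the greedy algorithm. {\em Accept} $z$ if it finds a cover $A_z$ with $|A_z|\leqslant k^2$, and {\em reject} $z$ otherwise.

\item If every point of $Z$ is accepted, then return
\[
Y=Z\cup\bigcup_{z\in Z}\ \bigcup_{q\in A_z}Y_q .
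\]

\item Otherwise make the following calls. Return the result of any one that succeeds, and fail if none does.
\begin{enumerate}
\item ({\em Deletion.}) Pick one rejected point $z$, and call $\Search(U\setminus\{z\},w,i)$.
\item ({\em Reweighting.}) If $i>0$, then for every $q\in U\setminus Z$ call $\Search(U,w_q,i-1)$. Here $w_q$ is obtained from $w$ by multiplying by $k$ the weight of every point in the $k$-ball of $q$.
\end{enumerate}
\end{enumerate}

\begin{lemma}
\label{sound-lemma}
Any set returned by $\Close(X,f,j)$ contains $f$, is closed over $X$, and has size $k^{O(\log k/\log t)}$.
\end{lemma}
\begin{proof}
We use induction on $j$. Every returned set $Y$ is built in Step~4, and $f\in Z\subseteq Y$. Since $q\in Y_q$, we have $A_z\subseteq Y$ for all $z\in Z$. Thus $X\cup Y$ guards every point of $Z$. Any other point of $Y\setminus X$ lies in $Y_q\setminus(X\cup Z)$ for one of the sets $Y_q\subseteq Y$. It is guarded by $X\cup Z\cup Y_q$, and hence by $X\cup Y$.

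Let $b(j)$ be the largest size of a set returned with parameter $j$, where $b(0)=0$. Step~4 gives
\[
b(j)\leqslant O(k^7)\cdot\bigl(1+k^2\,b(\lfloor j/t\rfloor)\bigr).
\]
The parameter drops to $0$ after at most $1+\log k/\log t\leqslant 2\log k/\log t$ levels, and the bound follows.
\end{proof}

\begin{lemma}
\label{complete-lemma}
If some set $C$ with $f\in C$ and $|C|\leqslant j$ is closed over $X$, then $\Close(X,f,j)$ succeeds.
\end{lemma}
\begin{proof}
We use induction on $j$; for $j=0$ there is no such set. Replacing $C$ by $C\setminus X$, we may assume that $C\cap X=\emptyset$. We follow a sequence of nested calls of $\Search$ in which $C\subseteq U$. This inclusion holds for the first call, and it prevents failure in Step~1. Consider a call with $C\subseteq U$ that does not return in Step~4. The set $C$ is closed over $X\cup Z$. We choose the next call according to the components of $G(X\cup Z)[C\setminus Z]$.

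\begin{itemize}
\item {\em Every component has at most $j/t$ points.} By Lemma~\ref{component-lemma} and the induction hypothesis, $C\setminus Z\subseteq F$. Every $z\in Z\cap C$ is guarded by $X\cup C$, so its set cover problem has the solution $C\setminus Z$, of size at most $k$. The greedy algorithm then uses at most $k(1+\ln n)\leqslant k^2$ points, and $z$ is accepted. Hence the rejected point is not in $C$. We follow the deletion call.

\item {\em Some component $K$ has more than $j/t$ points.} Take any $q\in K$. The set $K\subseteq U\setminus Z$ is connected and has at most $k$ points, so it lies in the $k$-ball of $q$. We follow the reweighting call for $q$.
\end{itemize}

Both choices preserve $C\subseteq U$. We must check that the guesses do not run out. Ignore the limit $h$ for a moment, and suppose that the sequence has made $s$ reweightings. A reweighted ball has weight at most $w(P)/k^2$, so each reweighting multiplies $w(P)$ by at most $1+1/k$. Each reweighting also multiplies the product of the weights in $C$ by at least $k^{j/t}$. Since $|C|\leqslant j$, some point of $C$ now has weight at least $k^{s/t}$. Therefore
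\[
k^{s/t}\leqslant n\,(1+1/k)^s\leqslant n\,e^{s/t}.
\]
As $k\geqslant 8$, we have $k/e\geqslant\sqrt k$. Thus $k^{s/(2t)}\leqslant n$, which gives $s\leqslant h$.

The sequence has at most $n$ deletions and at most $h$ reweightings. So it ends, and it can end only in a call that returns a set in Step~4.
\end{proof}

To solve the original problem we call $\Close(\emptyset,f,k)$ for every $f\in P$. By Lemma~\ref{complete-lemma}, one of these calls succeeds if there is a consistent subset of size at most $k$. By Lemma~\ref{sound-lemma}, its output is a consistent subset of size $k^{O(\log k/\log t)}$.

\paragraph{Running Time Analysis:}
Consider the calls of $\Search$ that belong to one call of $\Close$. Each is determined by the sequence of deletions and reweightings that leads to it. A deletion involves no choice. Hence a sequence with $s$ reweightings is determined by the $s$ chosen points and by the lengths of the $s+1$ runs of deletions. The number of calls is at most $\sum_{s=0}^{h}(n+1)^{2s+1}=n^{O(h)}$. Each of them makes at most $n$ calls of $\Close$. Its remaining work is polynomial, because the weights are integers with $O(t\log n)$ bits. The recursion on $j$ has at most $2\log k/\log t$ levels. The total time is therefore $n^{O(h\log k/\log t)}=n^{O(t\log n/\log t)}$, and we arrive at our main theorem.

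\begin{theorem}
\label{main-thr}
Let $P$ be a set of $n$ colored points in the plane, and let $k$ and $t$ be integers with $1\leqslant k\leqslant n$ and $2\leqslant t\leqslant n$. In deterministic $n^{O(t\log n/\log t)}$ time one can either find a consistent subset of size $k^{O(1+\log k/\log t)}$, or conclude that no consistent subset has size at most $k$.
\end{theorem}

\begin{corollary}
Let $k$ be the minimum size of a consistent subset of $n$ colored points in the plane. Without knowing $k$, one can compute a consistent subset
\begin{enumerate}[$(i)$]
\item of size $k^{O(\log k)}$ in $n^{O(\log n)}$ time,
\item of size $k^{O(1/\varepsilon)}$ in $n^{O(k^\varepsilon\log n)}$ time, for any $\varepsilon\in(0,1)$, and
\item of size at most $k\cdot n/2^{\Omega(\sqrt{\log n\log t})}$ in $n^{O(t\log n/\log t)}$ time, for any integer $t$ with $2\leqslant t\leqslant n$.
\end{enumerate}
\end{corollary}
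\begin{proof}
Apply Theorem~\ref{main-thr} with the bounds $\kappa=1,2,\dots$ until it returns a set. This happens for some $\kappa\leqslant k$. For $(i)$ take $t=2$, and for $(ii)$ take $t=\max\{2,\lceil\kappa^\varepsilon\rceil\}$. For $(iii)$ use the given $t$, put $\lambda=\sqrt{\log n\log t}$, and let $c>0$ be a small constant. If $k\geqslant 2^{c\lambda}$, then every subset of $P$ meets the bound. Otherwise the logarithm of the output size is $O(c\lambda+c^2\lambda^2/\log t)=O(c\log n)$. For small $c$, the output size is then at most $\sqrt n\leqslant n/2^{c\lambda}$.
\end{proof}

\section{Points in Dimension Three}
\label{space-section}

We now turn to exact algorithms in $\RR^3$. We reduce from the following constraint problem. There are $m$ variables, each with domain $\{1,\dots,N\}$, where $N\geqslant 2$. There is also a list $\mathcal F$ of {\em forbidden pairs} $((i,a),(j,b))$. An assignment is {\em valid} if there is no forbidden pair for which variable $i$ has value $a$ and variable $j$ has value $b$. We construct $O(mN+|\mathcal F|)$ red and blue points that have a consistent subset of size at most $k=3m$ if and only if there is a valid assignment. Put
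\[
E=2mN,\qquad \Delta=2E,\qquad L=E^2,\qquad D=L^2,\qquad H=3D^2 .
\]
The points are of three kinds.

\paragraph{Candidates.}
The red candidates are $R_x=(\Delta x,0,-H)$ for $x=1,\dots,mN$. The blue candidates are $B_y=(0,y,H)$ for $y=1,\dots,E$. Let $x(i,a)=(i-1)N+a$ and $y(i,a)=2(i-1)N+a$. Value $a$ of variable $i$ is represented by the triple
\[
T(i,a)=\{R_{x(i,a)},\ B_{y(i,a)},\ B_{y(i,a)+N}\}.
\]
These triples partition the candidates.

\paragraph{Testers.}
For real numbers $\alpha,\beta,\theta$, let
\[
\omega(\alpha,\beta,\theta)=\Bigl(\alpha,\ \beta,\ \frac{\theta+\alpha^2-\beta^2}{4H}\Bigr).
\]
Expanding the squares shows that the point $\omega=\omega(\alpha,\beta,\theta)$ satisfies
\begin{equation}
\label{distance-eq}
|\omega R_x|^2-|\omega B_y|^2=(\alpha-\Delta x)^2-(\beta-y)^2+\theta .
\end{equation}
For every variable $i$ we add the red tester
\[
\rho_i=\omega\Bigl(\Delta\,\frac{x(i,1)+x(i,N)}{2},\ 0,\ -\Bigl(\frac{\Delta N}{2}\Bigr)^2\Bigr).
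\]
For an index $x$ and a nonempty interval of integers $I=[l,u]\subseteq[1,E]$, define the blue tester
\[
\tau(x,I)=\omega\Bigl(\Delta x,\ \frac{l+u}{2},\ \Bigl(\frac{u-l+1}{2}\Bigr)^2\Bigr).
\]
We add the following blue testers:
\begin{itemize}
\item for all $i$ and $a$, the testers $\tau\bigl(x(i,a),\{y(i,a)\}\bigr)$ and $\tau\bigl(x(i,a),\{y(i,a)+N\}\bigr)$;
\item for every forbidden pair $((i,a),(j,b))$, the tester $\tau\bigl(x(i,a),[\,y(j,b)+1,\ y(j,b)+N-1\,]\bigr)$.
\end{itemize}
The last interval contains only indices of variable $j$. It contains the index of a blue point of $T(j,b')$ exactly when $b'\neq b$.

\paragraph{Zigzag.}
For $s=0,\dots,k$ we add the point $z_s=(s,-D,(-1)^s/2)$. It is blue if $s$ is even and red if $s$ is odd. These points will keep the testers out of every small solution.

\medskip
All comparisons between colors below are strict, so the reduction works under both conventions for ties.

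\begin{lemma}
\label{tester-lemma}
Let $S$ be a set of candidates that contains both colors. Then $S$ classifies correctly
\begin{enumerate}[$(i)$]
\item all candidates and all zigzag points,
\item the tester $\rho_i$ if and only if $R_{x(i,a)}\in S$ for some $a$, and
\item the tester $\tau(x,I)$ if and only if $R_x\notin S$ or $B_y\in S$ for some $y\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two candidates of the same color are at distance at most $L$, and two of different colors are at distance at least $2H$. For a zigzag point we have
\[
|z_sR_x|^2-|z_sB_y|^2=\bigl((s-\Delta x)^2+D^2\bigr)-\bigl(s^2+(D+y)^2\bigr)+2(-1)^sH .
\]
Both bracketed terms lie between $0$ and $5D^2<2H$, so the last term determines the sign. This proves $(i)$.

For $\omega=\rho_i$, the value of~\eqref{distance-eq} is negative if $x$ is an index of variable $i$. For any other $x$ it is at least $\Delta^2\bigl((N+1)^2-N^2\bigr)/4-E^2>0$. So all blue candidates are farther from $\rho_i$ than the red candidates of variable $i$, and closer than the other red candidates. This proves $(ii)$.

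For $\omega=\tau(x,I)$ and the red candidate $R_x$, the value of~\eqref{distance-eq} is positive if $y\in I$ and negative if $y\notin I$. For any other red candidate it is at least $\Delta^2-E^2>0$. So the candidates appear, by increasing distance, in four groups: the points $B_y$ with $y\in I$, then $R_x$, then the other blue candidates, and then the other red candidates. This proves $(iii)$.
\end{proof}

\begin{lemma}
\label{zigzag-lemma}
A consistent subset $S$ with $|S|\leqslant k$ contains only candidates.
\end{lemma}
\begin{proof}
The first coordinate of a tester lies in $[0,L]$. Its second coordinate is $0$ if it is red, and lies in $[1,E]$ if it is blue. Its third coordinate has absolute value at most $3L^2/(4H)\leqslant 1/2$. Also $k\leqslant L$. Hence the squared distance from a zigzag point is
\begin{itemize}
\item at most $L^2+1$ to a zigzag point,
\item between $D^2$ and $D^2+L^2+1$ to a red tester,
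\item between $(D+1)^2$ and $6D^2$ to a blue tester, and
\item at least $(H-1)^2$ to a candidate.
\end{itemize}
These four ranges are disjoint and increasing.

The only other points within distance $\sqrt2$ of a zigzag point are its neighbors on the zigzag, and they have the opposite color. So if $S$ contains a zigzag point, then it contains the neighbors of that point, and hence all $k+1$ zigzag points. Thus $S$ contains no zigzag point. If $S$ contains a red tester, then it classifies the blue point $z_0$ as red. If it contains a blue tester and no red tester, then it classifies the red point $z_1$ as blue.
\end{proof}

Suppose that $(a_1,\dots,a_m)$ is a valid assignment. By Lemma~\ref{tester-lemma}, the union of the triples $T(i,a_i)$ is a consistent subset of size $k$. Conversely, let $S$ be a consistent subset of size at most $k$. It contains both colors, and by Lemma~\ref{zigzag-lemma} it consists of candidates. The tester $\rho_i$ forces $S$ to contain a point $R_{x(i,a_i)}$. The two testers with one-point intervals then force $T(i,a_i)\subseteq S$. These $m$ triples use up all $k$ points. Now the testers of the forbidden pairs show that $(a_1,\dots,a_m)$ is valid.

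After scaling by $16H$, all coordinates are integers bounded by a polynomial in $mN$. We use two standard consequences of ETH; see~\cite[Chapter~14]{Cygan}. First, there is no $f(m)N^{o(m)}$-time algorithm that decides whether an $N$-vertex graph has a clique of size $m$. This is a constraint problem with $m$ variables, in which equal or non-adjacent values are forbidden for any two variables. It gives $k=3m$ and $n=O(m^2N^2)$. Second, there is no $2^{o(m+e)}$-time algorithm for $3$-coloring graphs with $m$ vertices and $e$ edges. This is a constraint problem with $N=3$ and $|\mathcal F|=3e$, and it gives $n=O(m+e)$. We conclude as follows.

\begin{theorem}
Assume ETH, and let $f$ be any computable function. No algorithm decides in $f(k)\,n^{o(k)}$ time, or in $2^{o(n)}$ time, whether $n$ red and blue points in $\RR^3$ have a consistent subset of size at most $k$. This holds even for integer coordinates bounded by a polynomial in $n$.
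\end{theorem}

\section{Separating Short Walks}
\label{separator-section}

It remains to prove the separator theorem used in Section~\ref{plane-section}. Colors play no role in it: $<_p$ may be any linear order of $P$ by increasing distance from $p$.

\begin{theorem}
\label{separator-thr}
Let $P$ be a set of $n\geqslant2$ points in the plane with positive rational weights $w$. Let $X\subseteq P$, let $U\subseteq P\setminus X$, let $r\leqslant n$ be a positive integer, and let $0<\delta\leqslant1$. In polynomial time one can compute a set $Z\subseteq U$ with
\[
|Z|\leqslant 720\,r^2\delta^{-2}\ln n
\]
such that every $r$-ball of $G(X\cup Z)[U\setminus Z]$ has weight at most $\delta\,w(P)$.
\end{theorem}

The graph $G(X)$ is far from planar; $G(\emptyset)$ is complete. However, a point that is added to $X$ also destroys edges that are not incident to it. We show that, as long as there is a heavy ball, some point destroys a noticeable fraction of the short walks.

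A {\em walk} of length $\ell\geqslant1$ from $q_0$ to $q_\ell$ is a sequence $(q_0,p_1,q_1,\dots,p_\ell,q_\ell)$ with all $q_i\in U$ and all $p_i\in P$. Repetitions are allowed. Its {\em sites} are the points $q_i$, and its {\em links} are the pairs $(q_{i-1},p_i)$ and $(q_i,p_i)$. Its {\em drawing} is the polygonal curve through $q_0,p_1,q_1,\dots,q_\ell$. A point $z$ {\em blocks} the walk if $z=q$ or $z<_p q$ for some link $(q,p)$. The walk is {\em $Z$-free} if no point of $X\cup Z$ blocks it. Equivalently, $q$ reaches $p$ over $X\cup Z$ for every link $(q,p)$. So every path in $G(X\cup Z)[U\setminus Z]$ gives a $Z$-free walk. Since every point of $U\setminus Z$ reaches itself, such a walk can be padded to any greater length.

\begin{lemma}
\label{crossing-lemma}
If the drawings of two walks have a common point, then a site of one of the walks blocks the other walk.
\end{lemma}
\begin{proof}
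There are links $(q,p)$ and $(q',p')$, one from each walk, such that the segments $qp$ and $q'p'$ share a point $y$. Suppose that $q'$ does not block the first walk and $q$ does not block the second. Then $q\neq q'$, $q<_p q'$ and $q'<_{p'}q$. Consider the perpendicular bisector of $q$ and $q'$. The segment $qp$ lies in the closed halfplane that contains $q$, and it can meet the bisector only at $p$. The segment $q'p'$ lies in the opposite closed halfplane, and it can meet the bisector only at $p'$. Hence $y=p=p'$. But then both $q<_p q'$ and $q'<_p q$, a contradiction.
\end{proof}

We need the planar case of the van Kampen--Flores theorem~\cite[Chapter~5]{MatousekBU}: for every continuous map from the complete graph $K_5$ to the plane, there are two vertex-disjoint edges whose images intersect. The map need not be injective, not even on the vertices.

Normalize the weights so that $w(P)=1$. For $a,b\in U$, let $N_Z(a,b)$ be the number of $Z$-free walks of length $2r$ from $a$ to $b$. The {\em gain} of a point $z\in U\setminus Z$ is
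\[
g(z)=\sum_{a,b\,:\,N_Z(a,b)>0} w(a)\,w(b)\left(1-\frac{N_{Z\cup\{z\}}(a,b)}{N_Z(a,b)}\right).
\]
The expression in parentheses is the fraction of the counted walks from $a$ to $b$ that $z$ blocks.

\begin{lemma}
\label{gain-lemma}
If some $r$-ball $B$ of $G(X\cup Z)[U\setminus Z]$ has weight more than $\delta$, then some point $z\in U\setminus Z$ has gain at least $\delta^2/(90r)$.
\end{lemma}
\begin{proof}
Any two points $a,b\in B$ are joined through the center of $B$, so $N_Z(a,b)>0$. Define a distribution $\nu$ on walks as follows. Draw $a$ and $b$ independently from $B$, with probabilities proportional to $w$. Then draw a uniformly random $Z$-free walk of length $2r$ from $a$ to $b$.

Draw five points $a_1,\dots,a_5$ independently from $B$ in the same way. For all $i<j$, independently draw a uniformly random $Z$-free walk $\gamma_{ij}$ of length $2r$ from $a_i$ to $a_j$. The ten drawings define a continuous map from $K_5$ to the plane. Hence, in every outcome, the drawings intersect for at least one of the $15$ pairs of vertex-disjoint edges. For each such pair, the two walks are independent and have distribution $\nu$. By the union bound, the drawings of two independent walks $\gamma,\gamma'$ from $\nu$ intersect with probability at least $1/15$.

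By Lemma~\ref{crossing-lemma} and symmetry, a site of $\gamma'$ blocks $\gamma$ with probability at least $1/30$. Fix an outcome of $\gamma'$ for which the conditional probability is at least $1/30$. It has at most $2r+1\leqslant 3r$ sites, all in $U\setminus Z$. One of them, say $z$, blocks $\gamma$ with probability at least $1/(90r)$. The terms of $g(z)$ with $a,b\in B$ add up to $w(B)^2$ times this probability, and all other terms are nonnegative.
\end{proof}

The algorithm starts with $Z=\emptyset$. While some $r$-ball has weight more than $\delta$, it adds to $Z$ a point of maximum gain. To compute the gains, form the matrix, indexed by $U\setminus Z$, whose entry $(q,q')$ is the number of points that both $q$ and $q'$ reach over $X\cup Z$. The nonzero numbers $N_Z(a,b)$ are entries of its $(2r)$-th power, and they have $O(r\log n)$ bits. There are at most $n$ iterations, so the running time is polynomial.

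To bound the size of $Z$, consider the potential
\[
\Phi(Z)=\sum_{a,b\in U}w(a)\,w(b)\,\ln\bigl(1+N_Z(a,b)\bigr).
\]
A walk of length $2r$ has $4r-1$ entries besides its ends. Thus $N_Z(a,b)\leqslant n^{4r-1}$ and $0\leqslant\Phi(Z)\leqslant 4r\ln n$. For $N\geqslant1$ and $0\leqslant N'\leqslant N$ we have
\[
\ln(1+N)-\ln(1+N')\ \geqslant\ \frac{N-N'}{1+N}\ \geqslant\ \frac12\Bigl(1-\frac{N'}{N}\Bigr).
\]
Therefore adding a point $z$ lowers $\Phi$ by at least $g(z)/2$. By Lemma~\ref{gain-lemma}, every iteration lowers $\Phi$ by at least $\delta^2/(180r)$. Hence there are at most $720\,r^2\delta^{-2}\ln n$ iterations, and Theorem~\ref{separator-thr} follows.

\end{document}
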